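\documentclass[a4paper,reqno,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\ga}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\norm}[2]{\| #1 \| _{#2}}

\title[Periodic mass critical NLS without counting resonances]
{Non-smoothness of the periodic mass critical NLS flow without counting resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kishimoto showed that the quintic NLS on $\T$ and the cubic NLS on $\T^2$ have no smooth flow map near the origin of $L^2$, because the first nonlinear Picard term grows like $\log N$ on Dirichlet kernels of degree $N$.
We give a short proof of this bound which uses no Gauss sums, no coprimality and no description of the resonant set.
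The logarithm comes from the fact that an $n$-element set of positive integers has at least $jn$ different sums of at most $j$ terms.
The argument works at every positive time, and it also recovers Kishimoto's theorem on irrational tori.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the equation
\begin{equation}\label{NLS}
i\partial_tu+\Delta u=\mu |u|^{4/d}u,\qquad u(0)=u_0\in L^2(\T^d),
\end{equation}
with $\mu=\pm1$ and $\T^d=(\R/2\pi\Z)^d$.
Every torus is given its Haar measure of total mass one, which affects only constants, and $\N=\{1,2,\dots\}$.

For $d=1,2$ the problem can be solved by iteration in $H^s$ whenever $s>0$ \cite{B93}.
The linear estimate that one would use at $s=0$ is known to be false.

\begin{thm}[Bourgain~\cite{B93}, Takaoka--Tzvetkov~\cite{TT01}]\label{thm:str}
Let $d=1,2$ and $T>0$.
There is no constant $C$ such that, for all $\phi\in L^2(\T^d)$,
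\begin{equation}\label{str}
\norm{e^{it\Delta}\phi}{L^{2+4/d}([0,T]\times\T^d)}\le C\norm{\phi}{L^2(\T^d)}.
\end{equation}
\end{thm}

Kishimoto~\cite{K14} found that the same loss appears in the first nonlinear Picard term
\[ A[\phi](t):=-i\mu\int_0^te^{i(t-s)\Delta}\big[|e^{is\Delta}\phi|^{4/d}e^{is\Delta}\phi\big]\,ds. \]
Our purpose is to simplify the proof of his result, which is the case $T=2\pi/m^2$ of the following.

\begin{thm}\label{thm:main}
Let $d=1,2$.
For $m,N\in\N$ put
\[ \phi_{m,N}(x):=N^{-d/2}\sum_{k\in\Z^d\cap[-N,N]^d}e^{imk\cdot x}. \]
Then $\norm{\phi_{m,N}}{L^2}\sim1$, and for every $T>0$
\[ \norm{A[\phi_{m,N}](T)}{L^2}\gtrsim T\log(N+1). \]
The implicit constants are absolute.
\end{thm}

The main result of \cite{K14} follows from it.

\begin{cor}[Kishimoto~\cite{K14}]\label{cor:main}
Let $d=1,2$ and $T,r>0$.
Suppose that the solution map of \eqref{NLS} for smooth data has a continuous extension
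\[ S:\{\norm{u_0}{L^2}\le r\}\to C([0,T];L^2(\T^d)). \]
Then $S$ is not $C^n$ at the origin, where $n=5$ for $d=1$ and $n=3$ for $d=2$.
\end{cor}

The deduction is the usual one, going back to Bourgain~\cite{B97}.
Fix a trigonometric polynomial $\phi$.
Since $H^2(\T^d)$ is an algebra, for small real $\e$ the solution $S(\e\phi)$ is given by the contraction principle in $C([0,T];H^2)$ and is $O(\e)$ in that space.
Using Duhamel's formula twice, we get
\[ S(\e\phi)=\e e^{it\Delta}\phi+\e^nA[\phi]+O_\phi(\e^{2n-1}). \]
If $S$ is $n$ times Fr\'echet differentiable at $0$, comparison with Taylor's formula gives $n!\,A[\phi]=D^nS(0)[\phi,\dots,\phi]$.
Hence $\norm{A[\phi](T)}{L^2}\le C\norm{\phi}{L^2}^n$ with $C$ independent of $\phi$.
For $\phi=\phi_{1,N}$ and large $N$ this contradicts Theorem~\ref{thm:main}.

We know of two earlier routes to the logarithm.
The first evaluates a quadratic Weyl sum near reduced fractions by means of Gauss sums, and adds up the contributions of these major arcs; see \cite{B93} and \cite[Chapter~13]{D20}.
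The second, that of \cite{K14}, identifies the resonant quadruples in $\Z^2$ with rectangles and counts them by primitive direction, using Euler's totient function.
The resonant sextuples in $\Z$ are then reduced to the same count by changes of variables.
More recently, Herr and Kwak~\cite{HK25} used an asymptotic count of rectangles to show that on $\T^2$ even uniform continuity fails near the origin.
The analogue on $\T$ is stated without proof in \cite{DFGGL}.
We neither use nor recover these later results.

The proof below does not locate the major arcs or solve the resonance equations.
For both values of $d$, the theorem reduces to a lower bound for the second moment in $t$ of the number of $h\le N$ with $ht$ close to $2\pi\Z$.
A sum of such $h$ again has this property, with a larger error.
This fact alone bounds the second moment from below by a sum of first moments, and the first moments form a harmonic series.

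The individual tools are familiar.
Testing the Picard term against a free wave is the device of Burq, G\'erard and Tzvetkov~\cite[Remark~2.12]{BGT05}; see also \cite{AS25}.
Formula \eqref{coef} is Weyl differencing.
The sets \eqref{defH} are one-sided Bohr sets, and their behavior under addition, like the sumset bound we apply to them, is standard in additive combinatorics (cf.\ \cite{TV06}).
What we have not seen elsewhere is their use to produce the logarithm, in Lemma~\ref{lem}.

Finally, let $\T^2_\ga:=\R^2/(2\pi\Z\times2\pi\ga\Z)$ for $\ga>0$.
The next theorem was proved in \cite{K14} by estimating resonant and non-resonant interactions separately.
Here it follows from the square case by continuity.

\begin{thm}[Kishimoto~\cite{K14}]\label{thm:tori}
Assume that
\begin{equation}\label{dc}
\inf_{p,q\in\N}\Big|q^2-\frac{p^2}{\ga^2}\Big|=0.
\end{equation}
Then the case $d=2$ of Theorem~\ref{thm:str} and of Corollary~\ref{cor:main} remains true on $\T^2_\ga$.
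Condition \eqref{dc} holds for almost every $\ga>0$.
\end{thm}

Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:main}.
Theorems~\ref{thm:str} and~\ref{thm:tori} are deduced in Sections~\ref{sec:str} and~\ref{sec:tori}.
We close with a note on dimensions $d\ge3$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Fix $N$ and set
\[ v(t,x):=N^{-1/2}\sum_{|k|\le N}e^{i(kx-k^2t)},\qquad Q(t):=\norm{v(t)}{L^4(\T)}^4. \]
Then
\begin{equation}\label{prod}
e^{it\Delta}\phi_{m,N}(x)=\prod_{l=1}^dv(m^2t,mx_l),\qquad \norm{v(t)}{L^2(\T)}^2=2+\frac1N,
\end{equation}
and in particular $\norm{\phi_{m,N}}{L^2}\sim1$.
For $1\le j\le N$ define
\begin{equation}\label{defH}
H_j(t):=\Big\{h\in\N\ \Big|\ h\le\frac Nj,\ \ ht\in\Big[0,\frac1{2jN}\Big]+2\pi\Z\Big\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $e^{it\Delta}$ is unitary, every trigonometric polynomial $\phi$ satisfies
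\begin{equation}\label{dual}
\begin{split}
\norm{A[\phi](T)}{L^2}\norm{\phi}{L^2}
&\ge\big|\big\langle A[\phi](T),e^{iT\Delta}\phi\big\rangle\big|\\
&=\int_0^T\norm{e^{it\Delta}\phi}{L^{2+4/d}}^{2+4/d}\,dt.
\end{split}
\end{equation}
Take $\phi=\phi_{m,N}$.
By \eqref{prod}, the integrand is $Q(m^2t)^2$ when $d=2$.
When $d=1$ it is $\norm{v(m^2t)}{L^6}^6\ge\frac13Q(m^2t)^2$, because $Q\le\norm{v}{L^2}\norm{v}{L^6}^3$ by the Cauchy--Schwarz inequality.
In both cases it is therefore enough to show
\begin{equation}\label{key}
\int_0^TQ(m^2t)^2\,dt\ge\frac{T}{128\pi}\log(N+1).
\end{equation}
As $T$ is arbitrary, we may rescale time and take $m=1$.

For $1\le h\le N$, the $h$-th Fourier coefficient of $|v(t)|^2$ is
\begin{equation}\label{coef}
\frac1N\sum_{k=-N}^{N-h}e^{-i(2k+h)ht}.
\end{equation}
The sum has more than $N$ terms, and $|2k+h|\le2N$ in each of them.
If $h\in H_1(t)$, all the phases lie in $[-1,1]+2\pi\Z$, so \eqref{coef} has real part at least $\cos1>\frac12$.
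Parseval's identity now gives $Q(t)\ge\frac14\#H_1(t)$, and \eqref{key} is a consequence of the lemma below.
\end{proof}

\begin{lem}\label{lem}
For every $T>0$,
\[ \int_0^T\big(\#H_1(t)\big)^2\,dt\ge\frac{T}{8\pi}\log(N+1). \]
\end{lem}

\begin{proof}
Fix $t$.
If $H_j$ is nonempty and $b$ is its largest element, the sets
\[ H_j,\quad H_j+b,\quad\dots,\quad H_j+(j-1)b \]
are disjoint, since $H_j\subset(0,b]$.
Their elements are sums of at most $j$ members of $H_j$, and so belong to $H_1$.
Thus $j\,\#H_j\le\#H_1$.
In particular $H_j$ is empty for $j>\#H_1$, and hence
\begin{equation}\label{sum}
\big(\#H_1(t)\big)^2\ge\sum_{j=1}^Nj\,\#H_j(t).
\end{equation}

Now fix $j$ and $h\le N/j$.
The condition $h\in H_j(t)$ has period $2\pi/h$ in $t$, and holds on the initial fraction $\frac1{4\pi jN}$ of each period.
It therefore holds on at least that fraction of $[0,T]$.
There are $\lfloor N/j\rfloor\ge\frac N{2j}$ values of $h$, so integrating \eqref{sum} yields
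\[ \int_0^T\big(\#H_1(t)\big)^2\,dt\ge\sum_{j=1}^Nj\cdot\frac N{2j}\cdot\frac T{4\pi jN}=\frac T{8\pi}\sum_{j=1}^N\frac1j.\qedhere \]
\end{proof}

\section{Proof of Theorem~\ref{thm:str}}\label{sec:str}

What we bounded from below was the integral in \eqref{dual}.
Thus, for $d=1,2$ and all $T>0$,
\[ \norm{e^{it\Delta}\phi_{1,N}}{L^{2+4/d}([0,T]\times\T^d)}^{2+4/d}\gtrsim T\log(N+1), \]
which is incompatible with \eqref{str} as $N\to\infty$.%
\footnote{The power of the logarithm is optimal, by \cite{HK24} for $d=2$ and by \cite{DFGGL} for $d=1$.}

\section{The case of general tori}\label{sec:tori}

We turn to Theorem~\ref{thm:tori}.
Fix $T$ and $N$, and for $p,q\in\N$ let
\[ \phi(x,y):=v(0,qx)\,v(0,py/\ga). \]
This is a trigonometric polynomial on $\T^2_\ga$, with
\[ \norm{\phi}{L^2}\le3,\qquad \norm{e^{it\Delta}\phi}{L^4}^4=Q(q^2t)\,Q(p^2t/\ga^2). \]
The function $Q$ is continuous and periodic, hence uniformly continuous, and $Q\ge\norm{v}{L^2}^4\ge4$.
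By \eqref{dc} we can therefore choose $p,q$ so that $Q(p^2t/\ga^2)\ge\frac12Q(q^2t)$ for all $t\in[0,T]$.
Inequality \eqref{dual} is valid on any torus.
Together with \eqref{key} for $m=q$, it gives
\[ 3\norm{A[\phi](T)}{L^2}\ge\norm{e^{it\Delta}\phi}{L^4([0,T]\times\T^2_\ga)}^4\ge\frac{T}{256\pi}\log(N+1). \]
Since $N$ is arbitrary, \eqref{str} fails on $\T^2_\ga$, and the deduction of Corollary~\ref{cor:main} applies with these data in place of $\phi_{1,N}$.

The last assertion of the theorem is the classical fact that badly approximable numbers form a null set.
We recall a standard proof.
With $\delta=q^2|\ga-p/q|$ we have $|q^2-p^2/\ga^2|\le\ga^{-2}\delta(2\ga+\delta)$.
So if \eqref{dc} fails, then for some $c\in\{1,\frac12,\frac13,\dots\}$ the number $\ga$ lies in
\[ B_c:=\big\{\beta>0\ \big|\ |\beta-p/q|\ge cq^{-2}\text{ for all }p,q\in\N\big\}. \]
Every $\beta\in B_c$ is irrational, so by Dirichlet's theorem there are $p,q\in\N$, with $q$ arbitrarily large, such that $|\beta-p/q|<q^{-2}$.
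The interval of radius $2q^{-2}$ about $\beta$ contains the open interval of radius $cq^{-2}$ about $p/q$, and the latter misses $B_c$.
Thus no point of $B_c$ is a density point, and $B_c$ is null by Lebesgue's density theorem.

\section{Note on higher dimensions}

For $d\ge3$ the nonlinearity is not a polynomial, and $A[\phi]$ has no finite expansion over frequency interactions.
We never used such an expansion, and Theorem~\ref{thm:main} still holds, with constants depending on $d$.
Indeed, let $\rho=1+2/d\in(1,2)$.
At least $\#H_1(t)$ Fourier coefficients of $|v(t)|^2$ exceed $\frac12$ in modulus, so the Hausdorff--Young inequality gives
\[ \big\|\,|v(t)|^2\big\|_{L^\rho(\T)}\ge\tfrac12\big(\#H_1(t)\big)^{1-1/\rho}. \]
Raising this to the power $\rho d=d+2$ and using \eqref{prod}, we obtain
\[ \norm{e^{it\Delta}\phi_{m,N}}{L^{2+4/d}(\T^d)}^{2+4/d}\ge2^{-d-2}\big(\#H_1(m^2t)\big)^2. \]
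The claim follows from \eqref{dual} and Lemma~\ref{lem}.

\begin{thebibliography}{99}

\bibitem{AS25}
P. Alonso Ruiz and G. Staffilani,
\emph{Iterative methods fail to solve NLS below the Sobolev embedding threshold on the Sierpinski gasket},
arXiv:2505.04515.

\bibitem{B93}
J. Bourgain,
\emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations. I. Schr\"odinger equations},
Geom. Funct. Anal. \textbf{3} (1993), 107--156.

\bibitem{B97}
J. Bourgain,
\emph{Periodic Korteweg de Vries equation with measures as initial data},
Selecta Math. (N.S.) \textbf{3} (1997), 115--159.

\bibitem{BGT05}
N. Burq, P. G\'erard and N. Tzvetkov,
\emph{Bilinear eigenfunction estimates and the nonlinear Schr\"odinger equation on surfaces},
Invent. Math. \textbf{159} (2005), 187--223.

\bibitem{D20}
C. Demeter,
\emph{Fourier restriction, decoupling, and applications},
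Cambridge University Press, 2020.

\bibitem{DFGGL}
Y. Deng, C. Fan, S. Guo, Z. Guo and Y. Luo,
\emph{Sharp Strichartz estimates on the one-dimensional torus},
arXiv:2609.18670.

\bibitem{HK24}
S. Herr and B. Kwak,
\emph{Strichartz estimates and global well-posedness of the cubic NLS on $\T^2$},
Forum Math. Pi \textbf{12} (2024); arXiv:2309.14275.

\bibitem{HK25}
S. Herr and B. Kwak,
\emph{Global well-posedness of the cubic nonlinear Schr\"odinger equation on $\T^2$},
arXiv:2502.17073.

\bibitem{K14}
N. Kishimoto,
\emph{Remark on the periodic mass critical nonlinear Schr\"odinger equation},
Proc. Amer. Math. Soc. \textbf{142} (2014), 2649--2660; arXiv:1203.6375.

\bibitem{TT01}
H. Takaoka and N. Tzvetkov,
\emph{On 2D nonlinear Schr\"odinger equations with data on $\R\times\T$},
J. Funct. Anal. \textbf{182} (2001), 427--442.

\bibitem{TV06}
T. Tao and V. Vu,
\emph{Additive combinatorics},
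Cambridge University Press, 2006.

\end{thebibliography}

\end{document}
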